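\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\so}{s_{\rm opt}}
\newcommand{\sm}{s_{\rm mf}}
\newcommand{\sd}{s_{\rm dil}}
\newcommand{\tm}{\theta_{\max}}
\begin{document}

\title{The Minimal Cost of Synchronization in Small-world Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the least number of shortcuts, over all placements,
that makes a ring of oscillators synchronizable. For $n$ nodes,
range $k$, and oscillators that tolerate a Laplacian eigenratio
$\beta$, we prove two sharp laws, valid whenever the bare ring is
far from synchronizable. If $\beta\ll k^4$, the optimum is
asymptotic to $n\Theta/[2(\beta-1)]$, where $\Theta$ is the top of
the spectrum of the ring; we also find the exact order of the
correction. If $\beta\gg k^4$, it is an explicit multiple of
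$n/(k\sqrt\beta)$, attained by a hierarchical design. The first law
extends to other lattices. It follows that random shortcuts are
optimal when $k\gg\beta\ln n$, although they lose an unbounded
factor at fixed $k$ and $\beta$.
\end{abstract}

\maketitle

A locally connected lattice (the ``pristine world'') becomes a
\textit{small world} when a few of its distant nodes are
linked~\cite{WS,NW}. Barahona and Pecora~\cite{BP} showed that such
shortcuts also help oscillators to synchronize. They reduced the
stability of the synchronous state to a bound on the ratio of two
Laplacian eigenvalues, and estimated the density of random shortcuts
$s_{\rm sync}$ at which the bound is met. Their estimate rests on
numerics and on a perturbation expansion for $n^{1/3}<k\ll n$. They
also proposed the number of edges as a measure of the cost of
synchronization, and compared several architectures by this measure.
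How low the cost can be was left undetermined.

Later work has clarified the random model, through mean-field
spectra~\cite{GGT}, mixing times~\cite{AL}, and the harmful effect
of uneven degrees~\cite{NMLH}. When the whole graph may be chosen
freely, good eigenratios have been sought numerically~\cite{DHM} and
compared with those of Ramanujan graphs~\cite{MTWZ}. When a given
graph must be kept, the rigorous theory has centered on raising the
first non-zero eigenvalue~\cite{GB}. That problem is
NP-hard~\cite{MA}, and its approximation algorithms lose at least
constant factors~\cite{KMST,LZ,Aug}. Kolla \textit{et
al.}~\cite{KMST} identified two obstructions, one from a convex
relaxation and one from the rank of the perturbation. Very recently,
P\'erez and Shen~\cite{PS} showed that the rank bound is
asymptotically attained when a \textit{fixed} number of edges is
added to a long cycle. However, synchronization requires a number of
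shortcuts that grows with the network, and simultaneous control of
both ends of the spectrum. To our knowledge, the optimal threshold
has not been obtained before.

In this paper, we find that threshold with its sharp constant on
both sides of a crossover at $\beta\sim k^4$. On one side, the cost
is set by the fact that shortcuts cannot narrow the spectrum: they
can only move it away from zero. On the other, it is set by the
number of slow modes and by a bound state that every long shortcut
creates above the band. In each case we prove a lower bound for all
placements and show that some placement attains it.

Take $n$ identical oscillators, diffusively coupled along the edges
of a graph whose Laplacian $G$ has eigenvalues
$0=\theta_0\le\theta_1\le\dots\le\tm$. Suppose that their master
stability function~\cite{PC} is negative precisely on an interval
$(\alpha_1,\alpha_2)$, with $\alpha_1>0$. Then some coupling
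strength stabilizes all transverse modes if and only if~\cite{BP}
\begin{equation}
\tm/\theta_1<\beta\equiv\alpha_2/\alpha_1 .
\label{crit}
\end{equation}
We write $G=G^0+G^s$, where $G^0$ belongs to the pristine world and
$G^s$ to $ns$ shortcuts, which are distinct new edges of unit
weight. The \textit{optimal threshold} $\so$ is the least $s$ for
which some placement satisfies~(\ref{crit}).

Unless stated otherwise, the pristine world is the $k$-cycle, a ring
in which each node is joined to all nodes within distance $k$. Its
eigenvalues are $\vartheta(2\pi j/n)$, where, with $K=2k+1$,
\[
\vartheta(\omega)=\sum_{r=1}^k2(1-\cos r\omega)
=K-\frac{\sin(K\omega/2)}{\sin(\omega/2)} .
\]
For $|\omega|\le\pi$ these two expressions give
\begin{equation}
\begin{gathered}
\vartheta\le D\omega^2,\qquad |\vartheta-K|\le\pi/|\omega|,\\
\vartheta\ge4D\omega^2/\pi^2\ \ (|\omega|\le\pi/k),\\
\vartheta>k\ \ (|\omega|\ge\pi/k).
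\end{gathered}
\label{disp}
\end{equation}
Here $D=k(k+1)(2k+1)/6$ is the stiffness of the ring, and
$k^3/3\le D\le k^3$. The top of the band, $\Theta=\max\vartheta$,
satisfies $1.2K\le\vartheta(3\pi/K)\le\Theta\le4k$. We also need the
top $\Lambda$ of the spectrum of the infinite pristine chain with
$2$ added to one diagonal entry. This is a rank-one perturbation, so
$\Lambda$ is the unique root above $\Theta$ of
\begin{equation}
\frac1\pi\int_{-\pi}^{\pi}
\frac{d\omega}{\Lambda-\vartheta(\omega)}=1 .
\label{Lambda}
\end{equation}
Note that $\Theta<\Lambda\le\Theta+2$, and that $\Lambda=2+2\sqrt2$
for $k=1$.

Our results involve a mean-field and a dilute density,
\begin{equation}
\sm=\frac{\Theta}{2(\beta-1)},\qquad
\sd=\frac1\pi\sqrt{\frac{\Lambda}{D\beta}} .
\label{laws}
\end{equation}
The first is what remains of the estimate in Ref.~\cite{BP} when the
pristine gap and all fluctuation terms are dropped. We assume
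throughout that $\beta\ge\beta_0$ for a fixed $\beta_0>1$, and we
put $\rho=k\sqrt\beta/n$. The pristine eigenratio is of order
$n^2/k^2$, so small $\rho$ means that the bare ring is far
from~(\ref{crit}). We prove three statements.

(I) \textit{Let $n,k,\beta$ vary in any way such that $\rho\to0$.
Then $\so\ge(1-o(1))\max\{\sm,\sd\}$, and}
\begin{align}
\so/\sm&\to1\quad\text{if }\beta/k^4\to0,\label{Ia}\\
\so/\sd&\to1\quad\text{if }\beta/k^4\to\infty.\label{Ib}
\end{align}
\textit{In all cases $\so\le C\max\{\sm,\sd\}$ for small $\rho$,
where $C$ depends only on $\beta_0$.}

(II) \textit{For every $B$ there are $c,C>0$, depending only on
$\beta_0$ and $B$, such that for $\beta\le Bk^4$ and
$n\ge n_0(k,\beta)$,}
\begin{equation}
c\,\varepsilon\le\frac{\so}{\sm}-1\le C\varepsilon,\qquad
\varepsilon=\frac1k+\Big(\frac{\beta}{k^4}\Big)^{1/3}.
\label{II}
\end{equation}

(III) \textit{Fix $\beta$, and take any sequence of
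vertex-transitive pristine worlds of degree $\kappa\to\infty$, with
$\kappa=o(n)$. Suppose that each has a nonempty set $S$ of $o(n)$
nodes with $o(\kappa|S|)$ edges leaving it. Then $\so$ is asymptotic
to $\theta^0_{\max}/[2(\beta-1)]$, where $\theta^0_{\max}$ is the
largest eigenvalue of $G^0$.}

By (II), the mean-field law is never exact, and the condition
in~(\ref{Ia}) cannot be weakened. In the proofs, $c$ and $C$ are
positive constants that depend only on $\beta_0$ and, where it
appears, on $B$. We write $\theta_*=2\sm$, which lies between
$2k/\beta$ and $Ck/\beta$. The all-ones matrix is $J$, the constant
vector is $\mathbf 1$, and $b_{ij}=e_i-e_j$, so that $G^s$ is the
sum of $b_{ij}b_{ij}^T$ over the shortcuts.

We begin by showing that shortcuts cannot narrow the spectrum. Let a
group $\mathcal A$ of automorphisms act transitively on the pristine
world, and let $\phi\ge0$ be a unit vector, which we call a
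\textit{window}. Put $x=\langle\phi,G^0\phi\rangle$,
$v=(\sum_i\phi_i)^2/n$, and
\[
W_{ij}=\frac n{|\mathcal A|}\sum_{g\in\mathcal A}\phi_{gi}\phi_{gj},
\qquad d=\frac{\tr(WG^s)}n .
\]
The matrix $W$ is positive semidefinite, with unit diagonal and
entries in $[0,1]$. Hence $d=(2/n)\sum(1-W_{ij})\le2s$, where the
sum is over shortcuts. Also $\tr(WG^0)=nx$. Taking the trace of $W$
against $G\succeq\theta_1(I-J/n)$ gives
\begin{equation}
(1-v)\theta_1\le d+x\le2s+x .
\label{bottom}
\end{equation}
Now let $U$ be the projector onto the top eigenspace of $G^0$,
scaled to have trace $n$. By transitivity its diagonal entries are
$1$, so $|U_{ij}|\le1$. The entrywise product $W\circ U$ is positive
semidefinite with unit diagonal, and therefore
\[
n\tm\ge\tr[(W\circ U)G]=2\sum_{\rm edges}(1-W_{ij}U_{ij}).
\]
On a shortcut the summand is at least $1-W_{ij}$. On a pristine edge
it is at least $(1-U_{ij})-(1-W_{ij})$. Thus
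$\tm\ge\theta^0_{\max}+d-x$. Any placement that lifts the bottom of
the spectrum lifts the top by essentially as much. Together
with~(\ref{bottom}), this shows that every synchronizable network
has
\begin{equation}
\theta_1>\frac{\theta^0_{\max}-2x}{\beta-1+v}.
\label{gap}
\end{equation}
Since $\theta^0_{\max}\ge\kappa$, the choice of $\phi$ constant on
$S$ and zero elsewhere in~(\ref{bottom}) and~(\ref{gap}) proves the
lower bound in (III).

On the ring we use the rotations and a window of integer length
$\ell$, with $2\le\ell\le n/2$. It is
$\phi(i)=\sqrt{2/\ell}\,\sin(\pi i/\ell)$ for $0<i<\ell$, and zero
elsewhere; $\phi_t$ will denote its shift by $t$. We have
$\|\phi_1-\phi_0\|^2=2-2\cos(\pi/\ell)$, so the triangle inequality
gives
\begin{equation}
2(1-W_{i,i+r})\le\frac{\pi^2r^2}{\ell^2},\quad
x\le\frac{\pi^2D}{\ell^2},\quad v\le\frac\ell n .
\label{window}
\end{equation}
Moreover, $\theta^0_{\max}\ge\Theta-\pi^2D/n^2$, because
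$|\vartheta''|\le2D$. With $\ell=\lceil n\rho^{2/3}\rceil$, both $v$
and $x/\theta_*$ are $O(\rho^{2/3})$. Equations~(\ref{bottom})
and~(\ref{gap}) then give, for all $\beta$,
\begin{equation}
\so\ge\sm\,(1-C\rho^{2/3}).
\label{lowmf}
\end{equation}

To attain this bound, we spread the shortcuts fractionally over all
pairs and then round. We use the following theorem of Kyng, Luh and
Song~\cite{KLS}, a strengthening of the solution of the
Kadison--Singer problem~\cite{MSS}. For vectors $u_a$ and
independent, finitely supported random variables $\xi_a$, there are
values $\xi'_a$ in their supports with
\begin{multline}
\Big\|\sum_a(\xi'_a-\mathbb E\xi_a)u_au_a^T\Big\|^2\\
\le16\,\Big\|\sum_a{\rm Var}(\xi_a)\,(u_au_a^T)^2\Big\| .
\label{KLS}
\end{multline}
The idea of using~(\ref{KLS}) to round a network while controlling
its cost is due to Lau and Zhou~\cite{LZ}. Here we weight the
vectors so as to protect only the two edges of the spectrum.

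For a margin $\eta>0$, put $\mu=\theta_*+3\beta\eta/(\beta-1)$, and
suppose that $p=\mu/n\le1/2$. Give each non-adjacent pair a
Bernoulli variable $\xi_{ij}$ of mean $p$. On $\mathbf 1^\perp$ the
mean Laplacian is $\bar G=\mu+(1-p)G^0$. Define $M$ on that space by
\begin{multline*}
M^{-1}=[\eta+(1-p)G^0]^{-1}\\
+[\beta\eta+(1-p)(\Theta-G^0)]^{-1},
\end{multline*}
and let $\Gamma=\tr(M^{-1})/n\le2/\eta$. We claim that
\begin{equation}
\Big(\Gamma+\frac1{n\eta}\Big)\frac\mu\eta\le\frac1{192}
\quad\Longrightarrow\quad\so\le\frac{\mu+\eta}2 .
\label{round}
\end{equation}
Indeed, take $u_{ij}=(M^{-1/2}b_{ij},\sqrt{2/(n\eta)})$, where the
last coordinate serves to count edges. Extended by zero on
$\mathbf 1$, the matrix $M^{-1}$ is positive semidefinite with
constant diagonal $\Gamma$. So $\|u_{ij}\|^2\le4\Gamma+2/(n\eta)$.
The two diagonal blocks of the positive semidefinite matrix
$\sum p\,u_{ij}u_{ij}^T$ have norms at most $2\mu/\eta$ and
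$\mu/\eta$, so its norm is at most $3\mu/\eta$. Under the hypothesis
in~(\ref{round}), the right side of~(\ref{KLS}) is therefore at
most~$1$.

Consider the shortcuts with $\xi'_{ij}=1$. The last diagonal entry
in~(\ref{KLS}) shows that there are at most $n(\mu+\eta)/2$ of them.
The other diagonal block shows that $-M\preceq G-\bar G\preceq M$.
Since $M$ is dominated by each of the two brackets in its
definition,
\[
\theta_1\ge\mu-\eta,\qquad\tm\le\Theta+\mu+\beta\eta .
\]
Hence $\beta\theta_1-\tm\ge\beta\eta>0$, which proves~(\ref{round}).
The argument applies to any vertex-transitive pristine world, with
$\theta^0_{\max}$ in place of $\Theta$. The bound $\Gamma\le2/\eta$
then allows $\eta=25\sqrt{\theta_*}$ for large $\kappa$, and this
completes the proof of (III).

On the ring a much smaller margin suffices, because few modes lie
near the band edges. Let $\beta\le Bk^4$, so that $D\theta_*\ge c$
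and $n\theta_*\ge c/\rho$. For a large constant $A$, choose
\[
\eta=A\theta_*\big[k^{-1}+(D\theta_*)^{-1/3}+(n\theta_*)^{-1/2}\big].
\]
Then $\beta\eta\ge1$, and $\mu\le n/2$ once $\rho$ is small.
By~(\ref{disp}), the first term of $M^{-1}$ contributes to $\Gamma$
at most
\[
\frac2k+\frac1\pi\int_0^\infty\frac{d\omega}{\eta+2D\omega^2/\pi^2}.
\]
In the second term, at most $5n/k$ non-zero frequencies have
$|\omega|<5\pi/k$, and each contributes at most $1/n$. All others
have $\Theta-\vartheta\ge K/10$. Therefore
\[
\Gamma\le\min\{2/\eta,\ C/k+C(D\eta)^{-1/2}\}.
\]
It follows that $\Gamma\theta_*/\eta$, $\theta_*/(n\eta^2)$ and
$1/(n\eta)$ are all at most $C/A$. Also $\Gamma\le CA^{-1/5}$. For
$k\ge A^{1/5}$ this is the second bound on $\Gamma$; for smaller $k$
it is the first, since $\eta\ge2A/(Bk^4)$. As
$\mu/\eta\le\theta_*/\eta+C$, a fixed large $A$ satisfies the
hypothesis of~(\ref{round}). We conclude that, for small $\rho$,
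\begin{equation}
\so\le\sm\,[1+C(\varepsilon+\sqrt\rho)] .
\label{upmf}
\end{equation}
This is the upper bound in (II). With~(\ref{lowmf}) it also
proves~(\ref{Ia}), since $\beta/k^4\to0$ forces $k\to\infty$.

Neither term of $\varepsilon$ is an artifact of the rounding. We
show this by a second-order argument in the spirit of the
Alon--Boppana bound~\cite{Nilli,BSS}, with windows playing the part
of nodes. Fix $k$ and $\beta\le Bk^4$, let $n\to\infty$, and take an
optimal placement. We may assume $s\le\theta_*$, since otherwise
$s/\sm\ge2$. By~(\ref{bottom}) and~(\ref{gap}) with
$\ell=\lceil n^{3/4}\rceil$,
\[
\theta_*-o(1)\le\theta_1\le d+o(1).
\]
In particular $\theta_1$, $\tm$ and all degrees stay bounded. Call a
shortcut \textit{long} if its ends are more than $\sqrt n$ apart on
the ring. By~(\ref{window}) the others contribute $o(1)$ to $d$, so
there are at least $n(\theta_1-o(1))/2$ long shortcuts.

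Let $T=G-\theta_1(I-J/n)\succeq0$. For windows of a new length
$\ell\le\sqrt n/3$, define
\[
h_t=\langle\phi_t,T\phi_t\rangle,\qquad
w_t=\sum_{(i,j)}\phi_t(i)^2,
\]
where $(i,j)$ runs over both orientations of each long shortcut. No
such shortcut has both ends in one window, so $w_t\le h_t+\theta_1$.
Denoting averages over $t$ by bars, we have
\begin{equation}
\bar w\ge\theta_1-o(1),\qquad
\bar h\le2s-\theta_*+x+o(1).
\label{hw}
\end{equation}

First take $\ell=\lfloor\sqrt n/3\rfloor$, so that $x\to0$. At a
node $j$ outside the window, $-(G\phi_t)_j$ is the sum of $\phi_t$
over the neighbors of $j$. The squares of these entries add up to at
least $w_t$. Since $\|J\phi_t/n\|\to0$, we get
$w_t-o(1)\le\|T\phi_t\|^2\le\tm h_t$. Averaging and
using~(\ref{crit}) gives $\bar h\ge1/\beta-o(1)$, and so
\begin{equation}
2s-\theta_*\ge1/\beta-o(1).
\label{corr1}
\end{equation}

Next take $\ell=\lceil A(D^2/\theta_*)^{1/3}\rceil$, independent of
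$n$, and put $h_*=\frac14\sqrt{\theta_*/\ell}$. For a large constant
$A$ we have $\ell\ge2$, $h_*\le\theta_*/4$ and $x\le h_*/2$. We
claim that $\bar h\ge h_*-o(1)$, and may assume that
$\bar h\le h_*$. Call $u$ \textit{good} if $h_u\le4h_*$. At most a
quarter of the shifts are not good, so~(\ref{hw}) and
$w_u\le h_u+\theta_1$ give
\[
\frac1n\sum_{u\ \rm good}w_u\ge\frac{3\theta_1}4-h_*-o(1)
\ge\frac{\theta_*}2-o(1).
\]
Now put $m_{tu}=\sum_{(i,j)}\phi_t(i)\phi_u(j)$, and
\[
z_t=\sum_{u\ \rm good}m_{tu}\phi_u,\qquad
Q_t=\sum_{u\ \rm good}m_{tu}^2 .
\]
For each $t$, these sums have a bounded number of non-zero terms,
all bounded and all from windows disjoint from $\phi_t$. Any two
disjoint windows satisfy
$\langle\phi_t,T\phi_u\rangle\le-m_{tu}+O(1/n)$. Any two good
windows satisfy $\langle\phi_u,T\phi_{u'}\rangle\le4h_*$, by the
Cauchy--Schwarz inequality, and each window overlaps fewer than
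$2\ell$ windows. Thus
\begin{align*}
\langle\phi_t,Tz_t\rangle&\le-Q_t+o(1),\\
\langle z_t,Tz_t\rangle&\le8\ell h_*Q_t+o(1).
\end{align*}
Positivity of $T$ on $\phi_t+z_t/(8\ell h_*)$ then yields
$h_t\ge Q_t/(8\ell h_*)-o(1)$. Finally, $\sum_tm_{tu}^2\ge w_u$,
because $\sum_t\phi_t(i)^2=1$. Hence $\bar Q\ge\theta_*/2-o(1)$ and
$\bar h\ge\theta_*/(16\ell h_*)-o(1)=h_*-o(1)$, as claimed.
By~(\ref{hw}),
\begin{equation}
2s-\theta_*\ge\tfrac12h_*-o(1)\ge
c\,\theta_*(D\theta_*)^{-1/3}-o(1).
\label{corr2}
\end{equation}
Since $\theta_*\le Ck/\beta$, Eqs.~(\ref{corr1}) and~(\ref{corr2})
give the two terms of the lower bound in (II).

We turn to the dilute law, and again let $\rho\to0$. Note that
$n\sd\ge c/\rho\to\infty$. As $\sd\le\sqrt6/\pi<0.8$, it is enough
to consider synchronizable networks with $s\le0.8$. The Fourier
modes with $|j|\le\lceil(ns+1)/2\rceil$ span a space of dimension at
least $ns+2$. It contains a non-zero vector orthogonal to
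$\mathbf 1$ and to $b_{ij}$ for every shortcut. This gives the rank
bound used in Refs.~\cite{KMST,PS}, here in the form
\begin{equation}
\theta_1\le\pi^2D\,(s+2/n)^2 .
\label{rank}
\end{equation}
By~(\ref{crit}), the inequality $s\ge(1-o(1))\sd$ will follow if
$\tm\ge(1-o(1))\Lambda$. Passing to subsequences, we may assume that
$k\to\infty$ or that $k$ is constant. In the first case
$\tm\ge\theta^0_{\max}$ is enough, since $\Lambda\le\Theta+2$.

In the second case, let $r_{\max}$ be the greatest length of a
shortcut. Equations~(\ref{bottom}) and~(\ref{window}) with
$\ell=\lfloor n/2\rfloor$ give $\theta_1\le C(D+r_{\max}^2)/n^2$,
whereas $\theta_1>2k/\beta$. Hence $r_{\max}\to\infty$. Take any
finitely supported unit vector $\psi$ on the infinite chain. Place a
copy of $\psi$ at one end of the longest shortcut and a copy of
$-\psi$ at the other. Eventually no pristine edge joins the copies,
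and the Rayleigh quotient of $G$ is at least
$\langle\psi,G^0\psi\rangle+2\psi(0)^2$. The supremum of this
quantity over $\psi$ is $\Lambda$. With~(\ref{lowmf}), this proves
the lower bound in (I).

The dilute bound is attained by a hierarchical design: an express
ring, of which a small fraction of the stops is tied together by an
expander. P\'erez and Shen~\cite{PS} tie equally spaced nodes
together by trees. We need the expander because the number of stops
diverges, and we separate the ends of the shortcuts in order to keep
$\tm$ at its minimum.

Let $\beta/k^4\to\infty$, and fix $0<\delta<0.1$ and an integer
$\nu\ge2$. Choose $N=\lceil(1+\delta)n\sd\rceil$ nodes
$i_1,\dots,i_N$, the \textit{stations}, whose successive gaps differ
from $a=n/N$ by less than one. Here $a$ is of order $k\sqrt\beta$,
so $a/D\to\infty$. Form a multigraph $X$ by joining consecutive
stations, and by placing on every $\nu$th station
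($\lfloor N/\nu\rfloor$ in all) a $4$-regular graph with
$\theta_1\ge1/2$. Such graphs exist in all large orders, since the
second adjacency eigenvalue of a random $4$-regular graph is at most
$2\sqrt3+o(1)$ with high probability~\cite{Fr}. Then $X$ has degrees
at most $6$ and at most $N(1+2/\nu)$ edges. Its first non-zero
eigenvalue is at least $c/\nu^2$. To see this, compare each station
with the preceding expander station, fewer than $2\nu$ steps away,
and then use the gap of the expander. Finally, with
$R=\lceil k/\delta\rceil$, give the station $i_t$ the six
\textit{ports} $i_t,i_t+R,\dots,i_t+5R$. Realize each edge of $X$ as
a shortcut between ports of its two stations, using no port twice.
Eventually all ports are at least $R>k$ apart, so these are distinct
new edges.

To bound $\tm$, note that $G\preceq V=G^0+2\sum e_ie_i^T$, where the
sum is over the ports. We use IMS localization~\cite{CFKS} with
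windows of length $R$. Each contains at most one port, so for every
vector $f$,
\[
\langle f,(W\circ V)f\rangle
=\sum_t\langle\phi_tf,V\phi_tf\rangle\le\Lambda\|f\|^2 .
\]
Every row of $V-W\circ V$ has absolute sum
$x\le\pi^2D/R^2\le5\delta^2\Lambda$. Hence
\begin{equation}
\tm\le(1+5\delta^2)\Lambda .
\label{topdil}
\end{equation}

To bound $\theta_1$, take $f\perp\mathbf 1$ and let
$E=\langle f,Gf\rangle$. Write $f=g+g'$, where $g$ contains the
frequencies $|\omega|\le\delta/k$. On these,
$\vartheta\ge(1-\delta^2)D\omega^2$. On the rest,
$\vartheta\ge\delta^2k/8$ by~(\ref{disp}). With $\nabla$ the
difference between consecutive nodes, we obtain
\[
\|\nabla g\|^2\le\frac E{(1-\delta^2)D},\qquad
\|g'\|^2\le\frac{8E}{\delta^2k}.
\]
Suppose that the edge $tu$ of $X$ uses the ports $i$ and $j$. Then
$g(i_t)-g(i_u)$ is the sum of $g(i_t)-g(i)$, $-g'(i)$, $f(i)-f(j)$,
$g'(j)$ and $g(j)-g(i_u)$. Summing squares over the edges of $X$
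gives
\begin{multline*}
\sum_{tu}[g(i_t)-g(i_u)]^2\\
\le C\,(R\|\nabla g\|^2+\|g'\|^2+E)=O(E),
\end{multline*}
where $O(\cdot)$ may now depend on $\delta$ and $\nu$. The gap of
$X$ implies $\sum_t[g(i_t)-\bar g]^2=O(E)$, where $\bar g$ is the
mean of $g$ over the stations. Let $q$ interpolate the values
$g(i_t)$ linearly, so that $\|q-\bar g\|^2=O(aE)$. The function
$g-q$ vanishes at every station. Also
$\|\nabla(g-q)\|\le\|\nabla g\|$, because on each gap $\nabla q$ is
the mean of $\nabla g$. The lowest Dirichlet eigenvalue of a gap is
$(1+o(1))\pi^2/a^2$. Therefore
\begin{align*}
\|f\|&\le\|f-\bar g\|\le\|g-q\|+\|q-\bar g\|+\|g'\|\\
&\le\bigg[\frac{(1+o(1))\,a}{\pi\sqrt{(1-\delta^2)D}}
+O(\sqrt a)\bigg]\sqrt E .
\end{align*}
Since $a/D\to\infty$, the first term dominates, and
\begin{equation}
\theta_1\ge(1-\delta^2-o(1))\,\pi^2D/a^2 .
\label{botdil}
\end{equation}

Now $\pi^2D/a^2\ge(1+\delta)^2\Lambda/\beta$, and
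$(1-\delta^2)(1+\delta)^2>1+5\delta^2$. So~(\ref{topdil})
and~(\ref{botdil}) give~(\ref{crit}), at a density of at most
$(1+\delta+o(1))(1+2/\nu)\sd$. Letting $\delta\to0$ and
$\nu\to\infty$ proves~(\ref{Ib}). As this holds along every
sequence, there is a $B$ such that $\so\le2\sd$ whenever
$\beta>Bk^4$ and $\rho$ is small. For $\beta\le Bk^4$,
Eq.~(\ref{upmf}) gives $\so\le C\sm$. This completes the proof of
(I).

How much is lost by choosing the shortcuts at random? If
$k\gg\beta\ln n$, asymptotically nothing. Add them independently
with probability $\mu/n$, where $\mu=(1+\delta)\theta_*$. The matrix
Bernstein inequality~\cite{Tropp} gives
$\|G-\bar G\|=O(\sqrt{\mu\ln n})=o(\mu)$ with high probability,
so~(\ref{crit}) holds. By~(\ref{lowmf}), no design can improve on
this by any fixed percentage. At fixed $k$ and $\beta$ the answer is
the opposite. For any fixed $s>0$, the largest degree of a random
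small world diverges with $n$, and $\tm$ with it,
while~(\ref{bottom}) keeps $\theta_1$ bounded. Thus $s_{\rm sync}$
diverges, whereas $\so$ stays bounded.

These laws also sharpen the comparison of costs in Ref.~\cite{BP}.
For large $k$, we have $\Theta/K\to1-\min_y(\sin y)/y\simeq1.217$.
The R\"ossler oscillators of that study have $\beta\simeq37.85$, so
a ring with $1\ll k\ll n$ needs about $0.033\,k$ shortcuts per node,
or $3.3\%$ more edges, and no fewer will do. For a simple cycle and
large $\beta$, the optimum is about $0.70/\sqrt\beta$ shortcuts per
node. Statement (III) covers tori of long range in any fixed
dimension. It also covers the hypercube, with $S$ a subcube, for
which $\so\sim\log_2n/(\beta-1)$. Lastly, the proof
of~(\ref{botdil}) uses only $N\to\infty$ and $a/D\to\infty$.
With~(\ref{rank}), it shows that the largest $\theta_1$ of a cycle
with $P$ added edges is asymptotic to $\pi^2P^2/n^2$ for all
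$1\ll P\ll n$, which extends Ref.~\cite{PS} beyond fixed $P$.

Some questions remain open. When $\beta$ is comparable with $k^4$,
which includes the case of bounded $k$ and $\beta$, we have found
$\so$ only up to a constant factor. Our results are asymptotic, and
they do not treat rings that are already close to synchronizable
($\rho$ of order one). In the mean-field regime the optimal
placement comes from an existence theorem, and a simple explicit
rule would be useful. Finally, Eqs.~(\ref{bottom}) and~(\ref{gap})
hold for weighted shortcuts if $ns$ is read as their total weight.
It would be interesting to know how few shortcuts suffice when their
strengths can also be tuned.

\begin{thebibliography}{99}
\bibitem{WS} D. J. Watts and S. H. Strogatz, Nature \textbf{393},
440 (1998).
\bibitem{NW} M. E. J. Newman and D. J. Watts, Phys. Lett. A
\textbf{263}, 341 (1999).
\bibitem{BP} M. Barahona and L. M. Pecora, Phys. Rev. Lett.
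\textbf{89}, 054101 (2002); arXiv:nlin/0112023.
\bibitem{GGT} C. Grabow, S. Grosskinsky, and M. Timme, Phys. Rev.
Lett. \textbf{108}, 218701 (2012).
\bibitem{AL} L. Addario-Berry and T. Lei, \textit{The mixing time of
the Newman--Watts small world}, arXiv:1201.3795.
\bibitem{NMLH} T. Nishikawa, A. E. Motter, Y.-C. Lai, and F. C.
Hoppensteadt, Phys. Rev. Lett. \textbf{91}, 014101 (2003).
\bibitem{DHM} L. Donetti, P. I. Hurtado, and M. A. Mu\~noz, Phys.
Rev. Lett. \textbf{95}, 188701 (2005).
\bibitem{MTWZ} J. Ma, Q. Tang, Y. Wang, and Z. Zheng, \textit{On
Spielman's Laplacian eigenratio conjecture and related problems},
arXiv:2604.17907.
\bibitem{GB} A. Ghosh and S. Boyd, in \textit{Proc. 45th IEEE
Conference on Decision and Control} (2006), p. 6605.
\bibitem{MA} D. Mosk-Aoyama, Oper. Res. Lett. \textbf{36}, 677
(2008).
\bibitem{KMST} A. Kolla, Y. Makarychev, A. Saberi, and S.-H. Teng,
\textit{Subgraph sparsification and nearly optimal
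ultrasparsifiers}, arXiv:0912.1623.
\bibitem{LZ} L. C. Lau and H. Zhou, \textit{A spectral approach to
network design}, arXiv:2003.07810.
\bibitem{Aug} \textit{Edge augmentation to improve algebraic
connectivity}, arXiv:2612.09517.
\bibitem{PS} J. P\'erez and J. Shen, \textit{Asymptotically optimal
edge placement for algebraic connectivity in cycle graphs},
arXiv:2612.13631.
\bibitem{PC} L. M. Pecora and T. L. Carroll, Phys. Rev. Lett.
\textbf{80}, 2109 (1998).
\bibitem{KLS} R. Kyng, K. Luh, and Z. Song, Adv. Math. \textbf{375},
107366 (2020), Theorem 1.4; arXiv:1901.06731.
\bibitem{MSS} A. W. Marcus, D. A. Spielman, and N. Srivastava, Ann.
Math. \textbf{182}, 327 (2015).
\bibitem{Nilli} A. Nilli, Discrete Math. \textbf{91}, 207 (1991).
\bibitem{BSS} J. Batson, D. A. Spielman, and N. Srivastava, SIAM J.
Comput. \textbf{41}, 1704 (2012).
\bibitem{Fr} J. Friedman, Mem. Amer. Math. Soc. \textbf{195},
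No.~910 (2008).
\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon,
\textit{Schr\"odinger Operators} (Springer, Berlin, 1987), Ch.~3.
\bibitem{Tropp} J. A. Tropp, Found. Comput. Math. \textbf{12}, 389
(2012).
\end{thebibliography}

\end{document}
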